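\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}

\title[Stable capillary minimal immersions in $\R^4_+$]{Stable Capillary Minimal Immersions in $\R^4_+$\\ with Arbitrary Contact Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the stable Bernstein problem for capillary immersions in $\R^4_+$: for every contact angle $\theta\in(0,\pi)$, a complete two-sided stable capillary minimal immersion is a half-hyperplane. No embeddedness, properness or volume growth is assumed.
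\end{abstract}
\maketitle

\section{Introduction}

The stable Bernstein problem asks for which $n$ a complete two-sided stable minimal immersion $M^n\to\R^{n+1}$ must be a hyperplane. The case $n=2$ is due to do Carmo--Peng, Fischer-Colbrie--Schoen and Pogorelov \cite{dCP,FCS,Pog}. Schoen--Simon--Yau \cite{SSY} treated $n\le5$ under Euclidean volume growth. The growth hypothesis was removed by Chodosh--Li \cite{CL} for $n=3$, by Chodosh--Li--Minter--Stryker \cite{CLMS} for $n=4$ and by Mazet \cite{Mazet} for $n=5$. Hong--Li--Wang \cite{HLW} have announced the case $n=6$.

In the half-space $\R^{n+1}_+$ the same question is asked for capillary minimal hypersurfaces. These meet the wall $\partial\R^{n+1}_+$ at a constant angle $\theta$, and are the critical points of the area minus $\cos\theta$ times the wetted area. Hong--Saturnino \cite{HS} answered the question for $n=2$ and all $\theta$. For $3\le n\le5$, Li--Zhou--Zhu \cite{LZZ} proved flatness under Euclidean volume growth when $\theta$ is close to $\pi/2$. Wang--Zhang \cite{WZ} allowed every angle for $n\le4$, assuming that the hypersurface is properly embedded and has Euclidean area growth. For general immersions in $\R^4_+$, Li--Lu--Xia \cite{LLX} proved flatness when $|\cos\theta|<0.4156\ldots$, that is, for angles between about $65.4^\circ$ and $114.6^\circ$.

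As $\theta\to0$ the problem degenerates to the one-phase Bernoulli problem. Its entire stable solutions were classified in $\R^3$ by Chan--Fern\'andez-Real--Figalli--Serra \cite{CFFS}, and in dimensions four to six in \cite{FRS,LZ}. Those solutions are functions on a Euclidean domain, so volume growth is not in question. An immersion, by contrast, could consist of infinitely many sheets joined by necks along the wall, with exponential volume growth.

We show that no restriction on the angle is needed in $\R^4_+$.

\begin{theorem}\label{thm:main}
Let $\theta\in(0,\pi)$, and let $X:(M^3,\partial M)\to(\R^4_+,\partial\R^4_+)$ be a complete, connected, two-sided stable capillary minimal immersion with contact angle $\theta$. Then $X$ is flat.
\end{theorem}

A blow-up argument turns this into a curvature estimate that involves no bound on area.

\begin{corollary}\label{cor:curv}
Let $N^4$ be a compact Riemannian manifold with smooth boundary, and let $0<\theta_0\le\pi/2$. There is $C=C(N,\theta_0)$ such that the second fundamental form of every compact two-sided stable capillary minimal immersion $M^3\to N$ with contact angle in $[\theta_0,\pi-\theta_0]$ satisfies
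\[
|h|(x)\,\min\{1,d_M(x,\partial M\setminus\partial N)\}\le C .
\]
\end{corollary}

Here stability refers to variations that vanish near $\partial M\setminus\partial N$. Our argument is three-dimensional, and we make no claim for $n\ge4$.

\medskip
\noindent\textbf{Strategy and proof outline.}
The angle is restricted three times in \cite{LLX}: in the proof that $M$ has one end, in the $\mu$-bubble construction, and in the final curvature estimate. In the first and third of these, a boundary term is bounded by a trace inequality whose constant blows up as $\theta\to0$. We use the trace inequality in this way only when $|\cos\theta|\le3/5$, and we do not use $\mu$-bubbles.

The new starting point is to work with harmonic functions that \emph{vanish} on $\partial M$. For these, the boundary terms in the Bochner formula and in the stability inequality cancel at every angle. Applied to the Dirichlet Green function, this gives an integrability estimate that replaces a volume bound. With it we prove, for $\cos\theta\ge3/5$, that the vertical component $w$ of the normal satisfies $w\ge\cos\theta$ (Proposition~\ref{prop:graph}). A maximum principle then gives
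\[
x_4\,h\le (w-\cos\theta)\,\Id
\]
(Proposition~\ref{prop:convex}). So at each boundary point the conormal has the largest principal curvature. This is exactly the inequality needed to adapt the one-end argument of Cao--Shen--Zhu \cite{CSZ}.

Once $M$ has one end, we estimate the level sets of the Neumann Green function as in \cite{MW,Stern,CL}. Here the Gauss--Bonnet theorem absorbs the boundary term for all $\theta$. Finally, we bound the boundary term in Simons' inequality by the Gauss curvature of $\partial M$. A second use of Gauss--Bonnet, now on $\partial M$, gives $\int_M|h|^3<\infty$, and flatness follows.

Some steps have precedents in other settings. Proposition~\ref{prop:nondeg} is a capillary version of the nondegeneracy theorem of Kamburov--Wang \cite{KW}. Wang--Zhang \cite{WZ} showed that the boundary of a stable cone in $\R^5_+$ has mean curvature of one sign when $|\cos\theta|>1/3$, and Proposition~\ref{prop:graph} is an analogue without homogeneity. A curvature bound similar to Proposition~\ref{prop:convex} appears for two-dimensional minimal graphs in \cite{DMG}. Powers of $|h|$ were used as test functions for free boundary cones in \cite{JS,PTV}.

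\section{Preliminaries on capillary minimal hypersurfaces}

Let $X$ be as in Theorem~\ref{thm:main}, with $\partial M\ne\emptyset$. Balls and distances are intrinsic, and $d$ is the distance to $\partial M$. Compact sets may meet $\partial M$. Let $\nu$ be the unit normal, let $h(U,V)=\langle D_U\nu,V\rangle$, and let $\mu$ be the outward conormal. Replacing $\nu$ by $-\nu$ if necessary, we assume that $c:=\cos\theta\ge0$. Put
\[
u=x_4\circ X,\qquad p=\nabla u,\qquad w=\langle\nu,E_4\rangle .
\]
Then $|p|^2+w^2=1$, and
\begin{equation}\label{eq:basic}
\nabla p=-wh,\quad \nabla w=hp,\quad \Delta u=0,\quad \Delta w=-|h|^2w,\quad \Ric=-h^2 .
\end{equation}
In the interior $\mathring M$ we have $0<u\le d$.

On $\partial M$ we have $w=c$ and $p=-\sin\theta\,\mu$. Hence $\mu$ is a principal direction. We write $\kappa_1=h(\mu,\mu)$, and $\kappa_2,\kappa_3$ for the other principal curvatures. The second fundamental form of $\partial M$ in $M$ with respect to $\mu$ is $\II=\cot\theta\,h|_{T\partial M}$. With $q=\cot\theta\,\kappa_1=-\tr\II$, stability means that
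\begin{equation}\label{eq:stab}
\int_M|h|^2f^2+\int_{\partial M}qf^2\le\int_M|\nabla f|^2
\end{equation}
for all compactly supported $f\in H^1(M)$. Test this with $f\eta$, where $f$ is smooth and $\eta$ is Lipschitz with compact support. Integration by parts gives
\begin{equation}\label{eq:stab2}
\int_M\eta^2f(\Delta f+|h|^2f)\le\int_Mf^2|\nabla\eta|^2+\int_{\partial M}\eta^2f(\partial_\mu f-qf).
\end{equation}
Since $h$ and the Hessian of a harmonic function $v$ are trace-free,
\begin{equation}\label{eq:kato}
|h\xi|^2\le\tfrac23|h|^2|\xi|^2,\qquad \big|\nabla|\nabla v|\big|^2\le\tfrac23|\nabla^2v|^2 .
\end{equation}

We use the following known facts.
\begin{enumerate}
\item[(A)] \cite{CL} A complete two-sided stable minimal immersion $M^3\to\R^4$ without boundary is flat. If there is a boundary, then $|h|\le C/d$ with an absolute constant $C$.
\item[(B)] \cite[Lemma 3]{LLX} For compactly supported $f$,
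\begin{equation}\label{eq:sob}
\sin\theta\int_{\partial M}f=-\int_M\langle p,\nabla f\rangle,\qquad \|f\|_6\le C_\theta\|\nabla f\|_2 .
\end{equation}
The first formula is the divergence theorem. The second follows from it and the Michael--Simon inequality.
\item[(C)] \cite[Corollary 5]{LLX} If $c/\sin^2\theta<1$, then $M$ has exactly one end. This applies when $c\le3/5$.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
If Theorem~\ref{thm:main} fails for some $\theta$, then it fails for a simply connected $M$ with the same angle and with $\sup|h|<\infty$.
\end{lemma}

\begin{proof}
If $h$ is unbounded, pick $x_j$ with $|h|(x_j)\to\infty$ and $|h|\le2|h|(x_j)$ on the ball of radius $j/|h|(x_j)$ about $x_j$. Dilate so that $|h|(x_j)=1$. By (A), $d(x_j)$ stays bounded. The bound on $h$ gives local graphical representations of uniform size, also at the boundary. Schauder estimates for the oblique boundary condition bound their higher derivatives (see \cite{HS,LZZ}). After horizontal translations, a subsequence converges smoothly in the pointed sense to a nonflat complete stable capillary immersion with $|h|\le2$.

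The manifold is noncompact, because $u$ is a nonzero harmonic function vanishing on $\partial M$. As in \cite{FCS}, stability is then equivalent to the existence of $\phi>0$ with $\Delta\phi+|h|^2\phi=0$ and $\partial_\mu\phi=q\phi$. Such a function lifts to the universal cover.
\end{proof}

\emph{From now on $M$ is nonflat and simply connected, and $|h|$ is bounded.} We derive a contradiction.

The manifold $M$ has bounded geometry up to its boundary, so local elliptic estimates have two consequences. First, a function that is harmonic and in $L^6$ outside a compact set, with zero Dirichlet or Neumann data, tends to zero at infinity together with its gradient. Second, a positive harmonic function with zero Neumann data satisfies $|\nabla v|\le Cv$ away from its poles. We write $\chi_R$ for a cutoff that equals $1$ on a fixed-center ball of radius $R$, has compact support, and satisfies $|\nabla\chi_R|\le1/R$.

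\section{Dirichlet harmonic functions and nondegeneracy}

This section holds for every $\theta$.

\begin{lemma}\label{lem:bochner}
Let $\eta$ be Lipschitz with compact support. Let $v$ be harmonic near the support of $\eta$, with $v=0$ on $\partial M$. Then
\begin{equation}\label{eq:bochner}
\int_M\big(|\nabla^2v|^2+|h|^2|\nabla v|^2\big)\eta^2\le3\int_M|\nabla v|^2|\nabla\eta|^2 .
\end{equation}
In particular, taking $v=u$,
\begin{equation}\label{eq:schoen}
\int_M|h|^2\eta^2\le3\int_M|p|^2|\nabla\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|\nabla v|$. On $\partial M$ we have $\nabla v=v_\mu\mu$ and $0=\Delta v=v_{\mu\mu}+(\tr\II)v_\mu$. Hence $\frac12\partial_\mu\rho^2=q\rho^2$. Integrate the Bochner formula $\frac12\Delta\rho^2=|\nabla^2v|^2-|h\nabla v|^2$ against $\eta^2$, and add \eqref{eq:stab} with $f=\rho\eta$. The boundary terms cancel, leaving
\[
\int_M\big(|\nabla^2v|^2-|\nabla\rho|^2+|h|^2\rho^2-|h\nabla v|^2\big)\eta^2\le\int_M\rho^2|\nabla\eta|^2 .
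\]
Now apply \eqref{eq:kato}. For $v=u$ the integrand on the left of \eqref{eq:bochner} is $|h|^2\eta^2$, by \eqref{eq:basic}.
\end{proof}

For $y\in\mathring M$, let $g_y$ be the minimal positive solution of $-\Delta g_y=\delta_y$ with $g_y=0$ on $\partial M$. An exhaustion and \eqref{eq:sob} give
\[
\|\min\{g_y,t\}\|_6^2\le C_\theta t\qquad(t>0).
\]
Thus $g_y\to0$ at infinity, and its positive level sets are compact subsets of $\mathring M$. For regular values $t$, Green's formula gives
\begin{equation}\label{eq:flux}
\int_{\{g_y=t\}}|\nabla g_y|=1,\qquad \int_{\{g_y=t\}}u\,|\nabla g_y|=u(y).
\end{equation}

By (A) there is an absolute constant $r_0\in(0,1/8)$ such that each ball $B_{4r_0d(y)}(y)$ is a graph with small slope and scale-invariant bounds on all derivatives. The Harnack inequality and the usual interior estimates therefore hold at scale $d$. Moreover,
\begin{equation}\label{eq:pole}
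C_\theta^{-1}\le d_M(y,\cdot)\,g_y\le C_\theta\qquad\text{on }B_{2r_0d(y)}(y).
\end{equation}
Indeed, $g_y$ exceeds the Green function of $B_{4r_0d(y)}(y)$ by a positive harmonic function. This function is bounded on the smaller ball by the Harnack inequality and the $L^6$ estimate above.

\begin{proposition}\label{prop:nondeg}
There is $\epsilon_1=\epsilon_1(\theta)>0$ such that $u\ge\epsilon_1d$ on $M$.
\end{proposition}

\begin{proof}
Fix $x\in\mathring M$, dilate so that $d(x)=1$, and put $\epsilon=u(x)\le1$. In this proof $C$ depends only on $\theta$. Let $g=g_x$ and $\rho=|\nabla g|$. By \eqref{eq:pole} and the maximum principle, there is $K=K(\theta)$ with $g<K$ outside $B_{r_0/4}(x)$. Let $\zeta$ be a smooth cutoff that vanishes on $B_{r_0/2}(x)$ and equals $1$ outside $B_{r_0}(x)$. Set
\[
\bar g=\min\{g,K\},\qquad \psi=\zeta\rho\le|\nabla\bar g| .
\]
By \eqref{eq:flux} and the coarea formula, $\int|\nabla\bar g|^2=K$ and $\int u|\nabla\bar g|^2=K\epsilon$. Apply Lemma~\ref{lem:bochner} with $\eta=\zeta\chi_R$ and let $R\to\infty$. Together with \eqref{eq:sob}, this gives
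\begin{equation}\label{eq:psi}
\|\psi\|_2+\|\nabla\psi\|_2+\|h\psi\|_2+\|\psi\|_6\le C .
\end{equation}

\emph{Step 1: three small quantities.}
Let $\lambda=\sqrt\epsilon$. Integrating $\Div(\min\{u,\lambda\}\psi^2p)$ gives
\[
\int_{\{u<\lambda\}}|p|^2\psi^2\le\lambda\int_M|\nabla\psi^2|\le C\lambda .
\]
We also have $\int_{\{u\ge\lambda\}}\psi^2\le K\epsilon/\lambda$, and $|p|\le C\epsilon$ on $B_{r_0}(x)$. Hence $\int|p|^2|\nabla\bar g|^2\le C\sqrt\epsilon$.

Use \eqref{eq:schoen} with $\eta=(\bar g-\delta)_+$ and let $\delta\to0$. Use also the trace formula in \eqref{eq:sob} with $f=\psi^2\in W^{1,1}$. With \eqref{eq:psi} we obtain
\begin{equation}\label{eq:small}
\|h\bar g\|_2+\int_{\partial M}\rho^2+\int_Mg|h|^2\psi\le C\epsilon^{1/4}.
\end{equation}

\emph{Step 2: an upper bound for $g$.}
Let $\sigma:[0,1]\to M$ be a shortest geodesic from $\partial M$ to $x$, so that $d(\sigma(t))=t$. For $t\le1-2r_0$, the $L^6$ bound in \eqref{eq:psi} and interior estimates give $\rho(\sigma(t))\le Ct^{-1/2}$. Therefore
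\begin{equation}\label{eq:holder}
g(\sigma(t))\le C\sqrt t .
\end{equation}

\emph{Step 3: a lower bound for $g$.}
Fix $\tau>0$, and let $z=\sigma(t)$ with $\tau\le t\le1-2r_0$. By the Bochner formula, $-\Delta\psi\le|h|^2\psi+C\mathbf 1_{B_{r_0}(x)}$ weakly. Since $\psi\to0$ at infinity, Green's representation formula gives
\[
\rho(z)\le\int_{\partial M}\rho\,|\nabla g_z|+\int_Mg_z|h|^2\psi+C\int_{B_{r_0}(x)}g_z .
\]
The last term is at most $Cg_z(x)=Cg(z)$, by the Harnack inequality.

Let $B'=B_{r_0t/2}(z)$. The Harnack inequality along $\sigma$ gives $g\ge C_\tau^{-1}$ on $B'$. By \eqref{eq:pole} and the maximum principle, $g_z\le C_\tau g$ outside $B'$. In particular $|\nabla g_z|\le C_\tau\rho$ on $\partial M$. On $B'$, the quantities $|h|$, $\psi$ and $\|g_z\|_{L^2(B')}$ are at most $C_\tau$, so $\int_{B'}g_z|h|^2\psi\le C_\tau\|h\bar g\|_2$. Thus \eqref{eq:small} yields
\[
\rho(z)\le Cg(z)+C_\tau\epsilon^{1/4}.
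\]
Since $g(\sigma(1-2r_0))\ge C^{-1}$, Gronwall's inequality gives
\[
g(\sigma(\tau))\ge C^{-1}-C_\tau\epsilon^{1/4}.
\]
Fix $\tau$ small in terms of $\theta$. Comparison with \eqref{eq:holder} then bounds $\epsilon$ from below.
\end{proof}

The first inequality below is standard; see \cite{DFP}.

\begin{corollary}\label{cor:hardy}
Let $f$ be Lipschitz with compact support, and let $f=0$ on $\partial M$. Let $v_1,v_2$ be positive, locally Lipschitz superharmonic functions on $\mathring M$. Then
\begin{equation}\label{eq:hardy}
\int_Mf^2\Big|\nabla\log\frac{v_1}{v_2}\Big|^2\le4\int_M|\nabla f|^2,
\qquad
\int_M\frac{f^2}{u^2}\le C_\theta\int_M|\nabla f|^2 .
\end{equation}
\end{corollary}

\begin{proof}
By approximation we may assume that $f$ is supported in $\mathring M$. The first inequality follows by expanding $\int|\nabla f-\frac12f\nabla\log(v_1v_2)|^2\ge0$. With $v_1=u$ and $v_2=1$ it bounds $\int f^2|p|^2/u^2$.

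For the second inequality, give $\mathring M$ the metric $u^{-2}\langle\cdot,\cdot\rangle$. It is complete, and it has bounded curvature because $u|h|\le C$. The functions $\log u$ and $|p|$ are Lipschitz for this metric.

Let $y\in\mathring M$, and follow a shortest geodesic from $\partial M$ to $y$. Between the parameters $\epsilon_1d(y)/2$ and $d(y)$, the function $u$ increases by at least $\epsilon_1d(y)/2$. This arc has length at most $C_\theta$ in the new metric, and it contains a point where $|p|\ge\epsilon_1/2$. Hence every ball of some fixed radius contains a ball of a smaller fixed radius on which $|p|\ge\epsilon_1/4$.

Apply the local Poincar\'e inequality \cite{Buser} on a cover by such balls with bounded overlap. Since $u$ is comparable to a constant on each ball, summing gives
\[
\int_M\frac{f^2}{u^2}\le C_\theta\int_M\Big(|\nabla f|^2+\frac{f^2|p|^2}{u^2}\Big).\qedhere
\]
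\end{proof}

\section{Graphicality and one-endedness}

Constants may now depend on $M$.

\begin{proposition}\label{prop:graph}
If $c\ge3/5$, then $w\ge c$ on $M$.
\end{proposition}

\begin{proof}
Fix $x\in\mathring M$, and let $g,\rho,\bar g,\zeta$ be as in the proof of Proposition~\ref{prop:nondeg}. Put
\[
a=\tfrac3{10},\qquad \varphi=(c-w)_+,\qquad \Gamma=|\nabla\log\bar g| .
\]
The function $\varphi$ vanishes on $\partial M$. By \eqref{eq:basic}, (A) and Proposition~\ref{prop:nondeg},
\begin{equation}\label{eq:phi}
\varphi\le C\min\{1,u\},\qquad |\nabla\varphi|\le|h|\le C\min\{1,u^{-1}\}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:finite}
\int_M\varphi^2\zeta^2\rho^{2a}\Gamma^2<\infty .
\end{equation}
Let $m=\max\{\rho,\delta\}$, and apply Lemma~\ref{lem:bochner} to $g$ with $\eta=\zeta\chi_Rm^{a-1}$. Since $\zeta\rho\in L^2$ and $\rho\to0$ at infinity, we may let $R\to\infty$. Using \eqref{eq:kato} and $(1-a)^2=0.49$, we get
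\[
\int_M\Big(\tfrac12|\nabla\rho|^2+\tfrac13|h|^2\rho^2\Big)\zeta^2m^{2a-2}
\le0.495\int_{\{\rho>\delta\}}|\nabla\rho|^2\zeta^2m^{2a-2}+C\int_M\rho^{2a}|\nabla\zeta|^2 .
\]
The first term on the right is finite and can be absorbed. So $f_\delta=\zeta\rho\,m^{a-1}\in L^2$ satisfies
\[
\int_M|\nabla f_\delta|^2+|h|^2f_\delta^2\le C
\]
uniformly in $\delta$. Apply \eqref{eq:hardy} to $\varphi f_\delta\chi_R$ with $v_1=\bar g$ and $v_2=1$. Letting $R\to\infty$ and then $\delta\to0$ proves \eqref{eq:finite}.

\emph{Step 2.} Let $\eta$ be Lipschitz with compact support. Multiplying $\Delta w=-|h|^2w$ by $\varphi\eta^2$ and integrating gives
\[
\int_M|\nabla(\varphi\eta)|^2=\int_M\varphi^2|\nabla\eta|^2-\int_Mw\varphi|h|^2\eta^2 .
\]
Since $w\ge-1$, we have $-w\varphi\le\varphi^2/(1+c)$. We apply \eqref{eq:stab} to $\varphi\eta$, which has zero boundary values. As $c/(1+c)\ge3/8$, this gives
\begin{equation}\label{eq:gap}
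\frac38\int_M|\nabla(\varphi\eta)|^2\le\int_M\varphi^2|\nabla\eta|^2 .
\end{equation}

\emph{Step 3.} For small $\epsilon>0$ take
\[
\eta=u^{-a}\min\{\bar g^{\,a},\ \epsilon^{a-1}\bar g\}.
\]
By \eqref{eq:phi}, both $|\nabla(\varphi\eta)|$ and $\varphi|\nabla\eta|$ are at most $C_\epsilon(|\nabla\bar g|+\bar g/u)$. This function is in $L^2$, by \eqref{eq:hardy} applied to $(\bar g-\delta)_+$. Replace $\bar g$ by $(\bar g-\delta)_+$ in the definition of $\eta$ and use dominated convergence. It follows that \eqref{eq:gap} holds for $\eta$, and that \eqref{eq:hardy} holds for $f=\varphi\eta$.

Let $E=\int|\nabla(\varphi\eta)|^2<\infty$. Since $a^2=0.09$,
\[
|\nabla\log\eta|^2\le0.091\,|\nabla\log(\bar g/u)|^2+C\,\Gamma^2\mathbf 1_{\{g<\epsilon\}} .
\]
Because $4\cdot0.091<3/8$, inequalities \eqref{eq:gap} and \eqref{eq:hardy} give
\[
E\le C\int_{\{g<\epsilon\}}\varphi^2\eta^2\Gamma^2 ,
\]
with $C$ independent of $\epsilon$.

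We split this integral at $u\Gamma=\lambda$. By the second inequality in \eqref{eq:hardy}, the part where $u\Gamma\le\lambda$ is at most $C\lambda^2E$. We fix $\lambda>0$ so small that this part can be absorbed. Where $u\Gamma>\lambda$, we have $\eta\le(g/u)^a\le(\rho/\lambda)^a$. Hence
\[
E\le C\int_{\{g<\epsilon\}}\varphi^2\rho^{2a}\Gamma^2\longrightarrow0\qquad(\epsilon\to0),
\]
by \eqref{eq:finite}. So $\int\varphi^2\eta^2/u^2\to0$. Since $\eta$ increases to $(\bar g/u)^a>0$, we conclude that $\varphi\equiv0$.
\end{proof}

\begin{proposition}\label{prop:convex}
If $c\ge3/5$, then $u\,h\le(w-c)\,\Id$ on $M$. Consequently, on $\partial M$,
\begin{equation}\label{eq:pinch}
\kappa_1\ge0,\qquad -2\kappa_1\le\kappa_2,\kappa_3\le\kappa_1,\qquad |h|^2\le6\kappa_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell_1\ge\ell_2\ge\ell_3$ be the eigenvalues of $h$. Consider
\[
\sup_M\,(u\ell_1-\lambda w+b)
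\]
along the following path of parameters. First $b=c/2$, and $\lambda$ decreases from $\infty$ to $1$. Then $\lambda=1$, and $b$ increases through $[c/2,c)$. The supremum is continuous in $(\lambda,b)$. It is negative for large $\lambda$, because $u|h|\le C$ and $w\ge c$. It suffices to show that it is never zero on the path.

Suppose that it is zero. Along a maximizing sequence $u\ell_1$ is bounded below by a positive constant, since $\lambda c-b>0$. Dilate so that $u=1$ at these points, and pass to a local limit using (A). We obtain a minimal hypersurface with $w\ge c$ on which
\[
T=uh-(\lambda w-b)\Id\le0,
\]
and a point $o$ where $u=1$ and $\ell_1=\lambda w-b>0$.

Work at $o$ in a principal frame, so that $Te_1=0$. The condition $\nabla_iT_{11}=0$ reads
\[
h_{11i}=-(\ell_1-\lambda\ell_i)p_i .
\]
Simons' identity $\Delta h=-|h|^2h$ and \eqref{eq:basic} give
\[
(\Delta T)_{11}=b|h|^2+2\sum_ip_ih_{11i}.
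\]
For $j=2,3$ we have $T_{jj}=-(\ell_1-\ell_j)$, and $\nabla_1T_{1j}=h_{11j}$ by the Codazzi equation.

Given $t_2,t_3\in\R$, choose a vector field $\xi$ such that, at $o$,
\[
\xi=e_1,\qquad \nabla_1\xi=-\sum_{j=2,3}t_jp_je_j,\qquad \nabla_2\xi=\nabla_3\xi=0 .
\]
The function $T(\xi,\xi)$ has a maximum at $o$, so its Laplacian there is nonpositive:
\begin{equation}\label{eq:max}
0\ge b|h|^2+2(\lambda-1)\ell_1p_1^2+2\sum_{j=2,3}p_j^2\big[(2t_j-1)(\ell_1-\lambda\ell_j)-t_j^2(\ell_1-\ell_j)\big].
\end{equation}
For $t_j=1$ the bracket equals $-(\lambda-1)\ell_j$. Since $\ell_3<0$, this is a contradiction if $\lambda=1$ or $\ell_2\le0$.

Assume then that $\lambda>1$, $b=c/2$ and $\ell_2>0$, and keep $t_3=1$. Take $t_2=1$ if $\ell_2\le\ell_1/(2\lambda-1)$, and $t_2=0$ otherwise. In both cases the bracket for $j=2$ is at least $-\frac{\lambda-1}{2\lambda-1}\ell_1$. Moreover,
\[
|h|^2\ge2\ell_1^2,\qquad \ell_1\ge\tfrac c2(2\lambda-1),\qquad |p|^2\le\sin^2\theta .
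\]
So \eqref{eq:max} implies
\[
\frac{c^2}4\le\frac{\lambda-1}{(2\lambda-1)^2}\sin^2\theta\le\frac{\sin^2\theta}8 .
\]
This is impossible, because $\tan^2\theta\le16/9<2$.

Letting $b\uparrow c$ proves the first assertion. At a boundary point, $(w-c)/u$ tends to $\kappa_1$, so $h\le\kappa_1\Id$ there. Together with $\tr h=0$, this gives \eqref{eq:pinch}.
\end{proof}

\begin{corollary}\label{cor:end}
For every $\theta$, the manifold $M$ has exactly one end.
\end{corollary}

\begin{proof}
By (C) we may assume that $c\ge3/5$. Suppose that $M$ has at least two ends. Choose a smooth $v_0$ that takes only the values $0$ and $1$ outside a compact set, each on an unbounded set. Minimize the Dirichlet integral among the functions $v$ for which $v-v_0$ lies in the closure of $C_c^\infty(M)$ in the norm $\|\nabla\cdot\|_2$.

The minimizer is harmonic with zero Neumann data, and $v-v_0\in L^6$ by \eqref{eq:sob}. Hence $v-v_0\to0$ at infinity. It follows that $0<v<1$, that $v:M\to(0,1)$ is proper, and that $\rho:=|\nabla v|\le Cv(1-v)$. The flux $\int_{\{v=t\}}\rho$ is independent of the regular value $t$.

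On $\partial M$, by \eqref{eq:pinch},
\[
\tfrac12\partial_\mu\rho^2=-\II(\nabla v,\nabla v)\le2q\rho^2,\qquad q\ge0 .
\]
By the Bochner formula and \eqref{eq:kato}, the function $f=(\rho^2+\delta^2)^{1/4}$ therefore satisfies $\Delta f\ge-\frac13|h|^2f$ and $\partial_\mu f\le qf$. Use \eqref{eq:stab2} with $\eta=\beta(v)$, where $\beta$ has compact support in $(0,1)$, and let $\delta\to0$:
\[
\frac23\int_M|h|^2\rho\,\beta(v)^2\le\int_M\rho^3\beta'(v)^2\le C\int_0^1t(1-t)\beta'(t)^2\,dt .
\]
Logarithmic cutoffs $\beta\to1$ make the right side tend to zero. So $h=0$ on the nonempty open set $\{\rho>0\}$. By analyticity $M$ is flat, a contradiction.
\end{proof}

\section{Level sets of the Neumann Green function}

Let $G$ be the Neumann Green function with a fixed interior pole that tends to zero at infinity. It exists by \eqref{eq:sob}. In this section
\[
\rho=|\nabla G|,\qquad \Gamma=\rho/G,\qquad S_t=\{G=t\}.
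\]
We have $\Gamma\le C$ on $\{G\le2\}$. For almost every $t$, the set $S_t$ is a compact orientable surface that meets $\partial M$ orthogonally, and $\int_{S_t}\rho=1$. Let $N=\nabla G/\rho$ be its normal and $A=\nabla^2G|_{TS_t}/\rho$ its second fundamental form.

By the maximum principle, $\{G>t\}$ is connected and $\{G<t\}$ has no bounded component. By Corollary~\ref{cor:end}, $\{G<t\}$ is connected too. If $S_t$ had two components, some loop would cross one of them exactly once, which is impossible in a simply connected manifold. So $S_t$ is connected, and
\begin{equation}\label{eq:euler}
\#\{\text{components of }\partial S_t\}\le2-\chi(S_t).
\end{equation}

\begin{proposition}\label{prop:level}
For all $T\ge1$,
\[
\int_{e^{-T}}^1\Big(2-\chi(S_t)+\int_{S_t}\big(|h|^2+|A|^2+\Gamma^2\big)\Big)\frac{dt}t\le CT .
\]
\end{proposition}

\begin{proof}
Let $\psi$ be Lipschitz with compact support in $(0,\infty)$; we also write $\psi$ for $\psi(G)$. Integrate the Bochner formula for $(\rho^2+\delta^2)^{1/2}$ against $\psi^2$, and let $\delta\to0$. Fatou's lemma gives
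\begin{equation}\label{eq:stern}
\int_{\{\rho>0\}}\psi^2\,\frac{|\nabla^2G|^2-|\nabla\rho|^2+\Ric(\nabla G,\nabla G)}{\rho}
+\int_M\langle\nabla\psi^2,\nabla\rho\rangle\le-\int_{\partial M}\psi^2\rho\,\II(N,N).
\end{equation}
By \eqref{eq:kato}, the same argument shows that $|\nabla^2G|^2/\rho$ is locally integrable and that $\rho^{1/2}\in H^1_{\rm loc}$, away from the pole.

On $\{\rho>0\}$ write $\nabla\log\rho=zN+Z$ with $Z\perp N$, so that $\tr A=-z$. Let $\mathring A$ be the trace-free part of $A$, and let $K_S$ be the Gauss curvature of the level surface. By the Gauss equation, the quotient in \eqref{eq:stern} equals
\[
\rho\Big(|Z|^2+\tfrac34z^2+\tfrac12|\mathring A|^2-\tfrac12|h|^2-K_S\Big).
\]
On $\partial M$ we have $-\II(N,N)=q+k$, where $k$ is the geodesic curvature of $\partial S_t$ in $S_t$. The coarea formula and the Gauss--Bonnet theorem give
\[
\int_M\psi^2\rho K_S+\int_{\partial M}\psi^2\rho k=2\pi\int_0^\infty\psi^2\chi(S_t)\,dt .
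\]

We now add \eqref{eq:stab} with $f=\rho^{1/2}\psi$, which cancels the term containing $q$. We also subtract the identity
\[
0=\int_M\Div(\psi^2\Gamma\nabla G)=\int_M\rho\big(\psi^2z\Gamma+(2G\psi\psi'-\psi^2)\Gamma^2\big).
\]
After discarding the term $\frac34\rho\psi^2|Z|^2$, we are left with
\begin{equation}\label{eq:mw}
\int_M\rho\Big(\tfrac12\psi^2\big(|h|^2+|\mathring A|^2\big)+Q\Big)+2\pi\int_0^\infty\psi^2\big(2-\chi(S_t)\big)dt\le4\pi\int_0^\infty\psi^2dt,
\end{equation}
where
\[
Q=\tfrac12\psi^2z^2+(G\psi'-\psi)\psi z\Gamma+\big(\psi^2-2G\psi\psi'-G^2\psi'^2\big)\Gamma^2 .
\]
We always have $Q\ge-C(\psi^2+G^2\psi'^2)\Gamma^2$. If $t\psi'=s\psi$, then $Q/\psi^2$ is a positive definite form in $(z,\Gamma)$ exactly when $(1-3s)(1+s)>0$. This holds for $s=-1/2$ and for $s=1/4$.

Take $\psi(t)=\min\{t^{-1/2},e^{3T/4}t^{1/4}\}$, cut off linearly on $[1,2]$ and on $[\delta,2\delta]$. The right side of \eqref{eq:mw} is at most $CT$. The cutoff on $[1,2]$ costs a constant independent of $T$. Since $\Gamma\le C$, the other cutoff costs at most
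\[
C_T\,\delta^{1/2}\int_{\{\delta<G<2\delta\}}\frac{\rho^2}G=C_T\,\delta^{1/2}\log2 ,
\]
which tends to zero with $\delta$. The proposition follows from the coarea formula and $|A|^2=|\mathring A|^2+z^2/2$.
\end{proof}

Define the compactly supported cutoffs
\[
\eta_T=\min\{1,(1+T^{-1}\log G)_+\}.
\]
They increase to $1$ as $T\to\infty$. By Proposition~\ref{prop:level} and the coarea formula,
\begin{equation}\label{eq:cutoff}
\int_M|\nabla\eta_T|^3=T^{-3}\int_{e^{-T}}^1\frac{dt}t\int_{S_t}\Gamma^2\le CT^{-2}.
\end{equation}

\begin{lemma}\label{lem:GB}
The Gauss curvature $K_\partial=\kappa_2\kappa_3/\sin^2\theta$ of $\partial M$ satisfies
\[
\int_{\partial M}K_\partial\,\eta_T^3\ge-C\qquad\text{for all }T\ge1 .
\]
\end{lemma}

\begin{proof}
The surface $\partial M$ has genus zero. Otherwise it would contain two loops crossing exactly once. The first bounds a singular disc in $M$. The second, pushed into $\mathring M$, would have odd intersection number with this disc, although it is null-homotopic.

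For a regular value $t$, let $D_t=\partial M\cap\{G\ge t\}$. Its boundary is $\partial S_t$, so \eqref{eq:euler} gives $\chi(D_t)\ge\chi(S_t)-2$.

Let $\tau$ be the unit tangent of $\partial S_t$. The geodesic curvature of this curve in $\partial M$ is, up to sign, $A(\tau,\tau)=P(\mu,\mu)$, where $P=(\tr A)\Id-A$ on $TS_t$. By the Codazzi equation, $|\Div_{S_t}P|\le|h|^2$.

Let $Y$ be the part of $p$ tangent to $S_t$. Then $|Y|\le1$ and $|\nabla^{S_t}Y|\le|h|+|A|$, and $Y=-\sin\theta\,\mu$ on $\partial S_t$. The divergence theorem for $PY$ gives
\[
\Big|\int_{\partial S_t}A(\tau,\tau)\Big|\le C\int_{S_t}\big(|h|^2+|A|^2\big).
\]
By the Gauss--Bonnet theorem on $D_t$,
\[
-\int_{D_t}K_\partial\le2\pi\big(2-\chi(S_t)\big)+C\int_{S_t}\big(|h|^2+|A|^2\big).
\]
Regard $\eta_T^3$ as a function of $t$, and integrate this inequality against its derivative. That derivative is supported in $[e^{-T},1]$ and lies between $0$ and $3/(Tt)$. Proposition~\ref{prop:level} completes the proof.
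\end{proof}

\section{Integral curvature estimates and proof of Theorem \ref{thm:main}}

Put $|h|_\delta=(|h|^2+\delta^2)^{1/2}$. Simons' identity and the refined Kato inequality \cite{SSY} give
\begin{equation}\label{eq:simons}
|h|_\delta\Delta|h|_\delta\ge\tfrac23\big|\nabla|h|_\delta\big|^2-|h|^4 .
\end{equation}
Differentiating $h(\mu,\cdot)|_{T\partial M}=0$ along $\partial M$ and using the Codazzi equation gives (see \cite[Appendix B]{LLX})
\begin{equation}\label{eq:simonsb}
\tfrac12\partial_\mu|h|^2=\cot\theta\,\big(2\kappa_1|h|^2-\tr h^3\big).
\end{equation}
Since $\tr h=0$, on $\partial M$ we also have
\begin{equation}\label{eq:alg}
\tr h^3=3\kappa_1\kappa_2\kappa_3,\qquad \kappa_2\kappa_3=\kappa_1^2-\tfrac12|h|^2,\qquad |\tr h^3|\le|h|^3/\sqrt6 .
\end{equation}

\begin{lemma}\label{lem:ssy}
The function $f=|h|^{1/2}$ lies in $H^1_{\rm loc}(M)$. For every Lipschitz $\eta$ with compact support,
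\begin{equation}\label{eq:ssy}
\int_M\Big(\tfrac13|\nabla f|^2+\tfrac12|h|^3\Big)\eta^2\le\int_M|h||\nabla\eta|^2-\frac{\cot\theta}2\int_{\partial M}\frac{\tr h^3}{|h|}\,\eta^2 ,
\end{equation}
where the last quotient is taken to be zero when $h=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:simons}, the function $f_\delta=|h|_\delta^{1/2}$ satisfies
\[
f_\delta\Delta f_\delta\ge\tfrac13|\nabla f_\delta|^2-\tfrac12|h|^2f_\delta^2 .
\]
By \eqref{eq:simonsb}, $f_\delta(\partial_\mu f_\delta-qf_\delta)$ converges boundedly to $-\frac12\cot\theta\,\tr h^3/|h|$. Insert $f_\delta$ in \eqref{eq:stab2} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be the nonflat example of Lemma~\ref{lem:reduce}, and let $f=|h|^{1/2}$.

\emph{Case 1: $c\le3/5$.}
Apply \eqref{eq:alg}, and the trace formula in \eqref{eq:sob} with the function $f^4\eta^2$. The boundary term in \eqref{eq:ssy} is then at most
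\[
\frac c{\sin^2\theta}\cdot\frac2{\sqrt6}\int_M|h|^{3/2}|\nabla f|\eta^2+C\int_M|h|^2|\eta||\nabla\eta| .
\]
Here $c/\sin^2\theta<1$, and $\frac2{\sqrt6}|h|^{3/2}|\nabla f|\le\frac13|\nabla f|^2+\frac12|h|^3$. Hence
\[
\int_M|h|^3\eta^2\le C\int_M|h||\nabla\eta|^2 .
\]
With $\eta=\eta_T^{3/2}$, Young's inequality and \eqref{eq:cutoff} give $\int|h|^3\eta_T^3\le CT^{-2}$. So $h\equiv0$, a contradiction.

\emph{Case 2: $c\ge3/5$.} We proceed in three steps.

\emph{Step 1: $|h|\in L^3$.}
By \eqref{eq:pinch}, $\kappa_1\ge0$. By \eqref{eq:alg}, the product $\kappa_2\kappa_3$ therefore has the same sign as $\kappa_1/|h|-1/\sqrt2$. Consequently,
\[
\frac{\tr h^3}{|h|}=3\,\frac{\kappa_1}{|h|}\,\kappa_2\kappa_3\ge\frac3{\sqrt2}\,\kappa_2\kappa_3=\frac{3\sin^2\theta}{\sqrt2}\,K_\partial .
\]
Take $\eta=\eta_T^{3/2}$ in \eqref{eq:ssy}. Lemma~\ref{lem:GB} bounds the boundary term from above, and Young's inequality with \eqref{eq:cutoff} handles the cutoff term. Letting $T\to\infty$, we get
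\[
\int_M\big(|\nabla f|^2+|h|^3\big)<\infty .
\]
The trace formula applied to $f^4\eta_T^3$ then gives $\int_{\partial M}|h|^2<\infty$.

\emph{Step 2: $|h|\in L^2$.}
Let $\zeta$ be a smooth cutoff that vanishes on a large compact set and equals $1$ outside a larger one. Put
\[
m=\max\{f,\delta\},\qquad \eta=\zeta\eta_Tm^{-1/3},
\]
\[
I=\|\eta\nabla f\|_2,\qquad J=\|fm^{-1/3}\nabla(\zeta\eta_T)\|_2 .
\]
Then $\|f\nabla\eta\|_2\le\frac13I+J$ and $\|\nabla(f\eta)\|_2\le\frac43I+J$.

The two formulas in \eqref{eq:sob} imply $\|\phi\|_{L^4(\partial M)}\le C\|\nabla\phi\|_2$ for compactly supported $\phi$. The boundary term in \eqref{eq:ssy} is at most $C\int_{\partial M}|h|(f\eta)^2$. So \eqref{eq:ssy} gives
\[
\tfrac13I^2\le\big(\tfrac13I+J\big)^2+C\|h\|_{L^2(\partial M\cap\operatorname{supp}\zeta)}\big(\tfrac43I+J\big)^2 .
\]
By Step 1, we can fix $\zeta$ so that the coefficient of the last square is as small as we wish. Then $I\le CJ$, and hence $\|f\eta\|_6\le CJ$. Moreover,
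\[
J^2\le2\int_M|h|^{2/3}|\nabla\zeta|^2+2\delta^{-2/3}\|h\|_3\|\nabla\eta_T\|_3^2 .
\]
Let $T\to\infty$, using \eqref{eq:cutoff}, and then let $\delta\to0$. We obtain $\zeta|h|^{1/3}\in L^6$, so $|h|\in L^2$.

\emph{Step 3: flatness.}
Let $F=|h|_\delta^{1/3}$. By \eqref{eq:simons}, $\Delta F\ge-\frac13|h|^2F$. On $\partial M$, by \eqref{eq:simonsb}, \eqref{eq:alg} and \eqref{eq:pinch},
\[
\partial_\mu F=\frac{\frac72|h|^2-3\kappa_1^2}{3|h|_\delta^2}\,qF\le qF .
\]
Insert $F$ and $\eta_T$ in \eqref{eq:stab2}, and let $\delta\to0$:
\[
\frac23\int_M|h|^{8/3}\eta_T^2\le\int_M|h|^{2/3}|\nabla\eta_T|^2\le\|h\|_2^{2/3}\|\nabla\eta_T\|_3^2 .
\]
The right side tends to zero by \eqref{eq:cutoff}. Hence $h\equiv0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
Suppose that the maximum of the left side tends to infinity along a sequence $M_j$, and let it be attained at $x_j$. Rescale the metric of $N$ so that $|h|(x_j)=1$. Then $|h|\le2$ on balls about $x_j$ whose radii tend to infinity and which avoid $\partial M_j\setminus\partial N$.

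As in Lemma~\ref{lem:reduce}, a subsequence converges smoothly to a complete nonflat two-sided minimal immersion. The limit either has no boundary and lies in $\R^4$, or is capillary in $\R^4_+$ with angle in $[\theta_0,\pi-\theta_0]$. The curvature terms of $N$ and $\partial N$ in the second variation vanish in the limit, so the limit is stable. This contradicts (A) in the first case and Theorem~\ref{thm:main} in the second.
\end{proof}

\end{document}
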